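\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\prank}{prank}

\title{Partition rank is at most analytic rank,\\ up to triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ye recently proved that the partition rank of an order $d$ tensor over a finite field is at most $C_d$ times its analytic rank. The constant $C_d$ necessarily grows exponentially with $d$. We show that all of this loss comes from products of three or more tensors. Over every finite field, a tensor of analytic rank $r$ is a sum of at most $r+\e$ products of two tensors and at most $(r+\log_2(2/\e))^{O_d(1)}O_d(1)$ products of three. The coefficient $1$ in front of $r$ is optimal for every order and every field. We prove an analogous theorem for biased polynomials of degree less than the characteristic, whose main term has none of the loss caused by Weyl differencing. Over algebraically closed fields we prove a version for geometric rank in which the remainder is controlled by linearly many tensors.
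\end{abstract}

\section{Introduction}

\subsection{Bias and rank of polynomials}

Throughout, $\F$ is a field with $q$ elements and $\chi$ is a fixed nontrivial additive character of $\F$.

\begin{definition}
The \emph{bias} of a function $f:\F^n\to\F$ is $\bias(f)=\E_{x\in\F^n}\chi(f(x))$.
\end{definition}

In this subsection a \emph{form} is a homogeneous polynomial of positive degree. If $F_1,G_1,\dots,F_s,G_s$ are forms that behave like independent uniform random variables, then $\sum_{i\le s}F_iG_i$ has bias about $q^{-s}$. One would like to know that every biased polynomial arises in roughly this way.

Green and Tao \cite{GT} and Kaufman and Lovett \cite{KL} showed that a biased polynomial is a function of boundedly many polynomials of lower degree. Bhowmick and Lovett \cite{BL} obtained bounds that are uniform in the field. For degree $d$ less than the characteristic, the Ackermann-type bounds in these papers were lowered to tower type by Janzer \cite{J1}, and then to polynomial by Janzer \cite{J2} and by Mili\'cevi\'c \cite{M}. After further work of Cohen and Moshkovitz \cite{CM} and of Moshkovitz and Zhu \cite{MZ}, Chen and Ye \cite{CY} reached a linear bound. Their theorem implies that if $|\bias(P)|\ge q^{-b}$, then the degree $d$ part of $P$ is a sum of $O_d(b)$ products of two forms.

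The example above suggests $b$ products rather than $O_d(b)$. The deduction from \cite{CY} loses a factor $2^d$ through Weyl differencing, and a further factor in the multilinear problem. Our first theorem removes both losses, at the price of a remainder made of products of three forms.

\begin{theorem}\label{poly}
For every $d\ge2$ there is a constant $K$ with the following property. Let $\mathrm{char}(\F)>d$ and $0<\e\le1$. Let $P:\F^n\to\F$ be a polynomial of degree $d$ with $|\bias(P)|\ge q^{-b}$. Then the degree $d$ part of $P$ can be written as
$$Q(H_1,\dots,H_M)+\sum_{j\le N}A_jB_jC_j,$$
where $H_i,A_j,B_j,C_j$ are forms, every term has degree $d$, $Q$ is a quadratic form, and
$$\rank(Q)\le2(b+\e),\qquad N\le\big(K(b+\log_2(2/\e))\big)^{d2^d}.$$
Moreover, $Q(H_1,\dots,H_M)$ is a sum of at most $b+\e$ products of two forms if $d$ is odd, and of at most $b+1+\e$ such products if $d$ is even.
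\end{theorem}

For $d=2$ there are no triple products, and the bound on $\rank(Q)$ is the usual estimate for Gauss sums. For $d=3$, Haramaty and Shpilka \cite{HS} wrote a cubic of bias $\delta$ as a sum of $O(\log(1/\delta))$ products of a linear and a quadratic polynomial, plus a cubic in $O(\log^4(1/\delta))$ linear functions. Theorem \ref{poly} gives a decomposition of this shape in every degree, with coefficient $1$ in the main term.

The theorem can also be read as an exponential sum estimate. If the degree $d$ part of $P$ has no such decomposition, then $|\bias(P)|<q^{-b}$. There is no multiplicative constant in this bound, so it is useful for small $q$ as well.

\subsection{Analytic rank and partition rank of tensors}

Let $V_1,\dots,V_d$ be finite dimensional vector spaces. An \emph{order $d$ tensor} is a multilinear map $T:V_1\times\dots\times V_d\to\F$. In the tensor setting, a \emph{form with support $S$}, for $\emptyset\ne S\subset[d]$, is a multilinear function of $x_S=(x_i)_{i\in S}$.

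\begin{definition}
A \emph{$k$-fold product} is a product of $k$ forms whose supports partition $[d]$. For $k=3$ we call it a \emph{triple product}. The \emph{partition rank} $\prank(T)$ is the least number of $2$-fold products whose sum is $T$. The \emph{analytic rank} is $\arank(T)=-\log_q\bias(T)$.
\end{definition}

These two ranks are due to Naslund \cite{N} and to Gowers and Wolf \cite{GW}, respectively. Averaging over $x_1$ shows that $\bias(T)$ is the probability that the linear map $T(\cdot,x_2,\dots,x_d)$ is zero, so the bias is positive. The results of Lovett \cite{L} and of Chen and Ye \cite{CY} together give
$$\arank(T)\le\prank(T)\le C_d\arank(T).$$

One cannot take $C_d=1$. Over $\F_2$, the product of $d$ nonzero linear forms has partition rank $1$ and analytic rank $-\log_2(1-2^{1-d})$, so $C_d$ grows at least exponentially. Lampert and Moshkovitz \cite{LM} used the determinant to show that the ratio is unbounded in $d$ over large fields too. They also proved that the two ranks are close for a random tensor of given partition rank. Our main result says that triple products are the only reason why the two ranks can differ.

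\begin{theorem}\label{main}
For every $d\ge2$ there is a constant $K$ with the following property. Let $T$ be an order $d$ tensor over any finite field, let $r=\arank(T)$ and let $0<\e\le1$. Then $T=T_2+T_3$, where
$$\prank(T_2)\le r+\e$$
and $T_3$ is a sum of at most $\big(K(r+\log_2(2/\e))\big)^{d2^d}$ triple products.
\end{theorem}

For every $d$ and $q$, the coefficient of $r$ cannot be lowered, however many triple products are allowed as a function of $r$. Nor can the triple products be replaced by $4$-fold products. We prove both claims in Subsection \ref{sharp}.

One consequence is a deterministic criterion for the two ranks to agree.

\begin{corollary}\label{equal}
Let $\prank(T)=\rho$. Suppose that subtracting at most $\big(K(\rho+\log_2(2/\e))\big)^{d2^d}$ triple products from $T$ never lowers its partition rank. Then $\rho-\e\le\arank(T)\le\rho$.
\end{corollary}

\begin{proof}
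We have $\arank(T)\le\rho$ by \cite{L}. So the hypothesis applies to the tensor $T_3$ from Theorem \ref{main}, and $\rho\le\prank(T_2)\le\arank(T)+\e$.
\end{proof}

The same method finds, for every $m$, the exact bias above which more than $m$ factors are forced.

\begin{theorem}\label{gap}
For every $d\ge2$ there is a constant $K$ with the following property. Let $1\le m<d$ and $0<\e\le1$. If an order $d$ tensor $T$ satisfies
$$\bias(T)\ge1-(1-1/q)^{m-1}+\e,$$
then $T$ is a sum of at most $(K\log_2(2/\e))^{d2^d}$ $(m+1)$-fold products.
\end{theorem}

Over an algebraically closed field, the role of analytic rank is played by the \emph{geometric rank} of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}. This is the codimension of the variety $\{(x_2,\dots,x_d):T(\cdot,x_2,\dots,x_d)=0\}$. Cohen and Moshkovitz \cite{CM} bounded the partition rank by $2^{d-1}-1$ times the geometric rank. Here too the coefficient can be lowered to $1$ modulo triple products, and a different argument gives linear control of the remainder.

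\begin{theorem}\label{geometric}
Let $T$ be an order $d\ge2$ tensor of geometric rank $r$ over an algebraically closed field. Then there is a set $H$ of at most $2^{d+1}r$ forms such that $T=T_2+T_3$, where $\prank(T_2)\le r$ and $T_3$ is a sum of triple products $hh'u$ with $h,h'\in H$.
\end{theorem}

Our results fall short in two respects. They do not improve the constant $C_d$ in the theorem of Chen and Ye, because the triple products still have to be paid for. Also, over finite fields our remainder has polynomial size, and we have not been able to control it by $O_d(r)$ forms as in Theorem \ref{geometric}.

\section{The proof of Theorems \ref{poly}, \ref{main} and \ref{gap}}

\subsection{Notation}

We treat the polynomial setting and the tensor setting together. In the polynomial setting we always assume $\mathrm{char}(\F)>d$. The \emph{type} of a form is its degree in the polynomial setting, and its support in the tensor setting. Its \emph{size} is its degree, or the cardinality of its support. Forms of a given type make up a vector space.

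A form is \emph{reducible} if it is a product of two forms of smaller size, which in the tensor setting must have disjoint supports. In particular, a nonzero form of size $1$ is not a sum of reducible forms.

We use two earlier results.

\begin{theorem}[Chen and Ye {\cite[Theorem 1.1]{CY}}]\label{cy}
For every $k\ge2$ there is a constant $C_k$ such that every order $k$ tensor $T$ over every finite field satisfies $\prank(T)\le C_k\arank(T)$.
\end{theorem}

\begin{lemma}[Lovett \cite{L}]\label{lovett}
Let $f$ be a form with support $S$. Let $g$ be the sum of a constant and of forms whose supports are proper subsets of $S$. Then $|\bias(f+g)|\le\bias(f)$.
\end{lemma}

The polynomial bound of Mili\'cevi\'c \cite{M} could replace Theorem \ref{cy}. This would only increase the exponent $d2^d$ in our results. We need the following consequence.

\begin{lemma}\label{unbiased}
There is a constant $C\ge1$, depending only on $d$, such that the following holds. Let $\theta>0$, and let $f$ be a form of size at most $d$ that is not a sum of at most $C\theta$ reducible forms. In the polynomial setting, let $g$ be a polynomial of degree less than $\deg f$. In the tensor setting, let $g$ be a sum of forms none of whose supports contains the support of $f$. Then $|\bias(f+g)|\le q^{-\theta}$.
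\end{lemma}

\begin{proof}
In the tensor setting, fix the variables outside the support of $f$ and apply Lemma \ref{lovett}. This gives $|\bias(f+g)|\le\bias(f)$. If $f$ has size $1$, then $f\ne0$ and $\bias(f)=0$. Otherwise Theorem \ref{cy} applies.

In the polynomial setting, let $k=\deg f$. The case $k=1$ is again immediate. For $k\ge2$, consider the order $k$ tensor $T_f(y_1,\dots,y_k)=D_{y_1}\cdots D_{y_k}f$, where $D_yf(x)=f(x+y)-f(x)$. Applying the Cauchy--Schwarz inequality $k$ times gives $|\bias(f+g)|^{2^k}\le\bias(T_f)$. So if $|\bias(f+g)|>q^{-\theta}$, then $\prank(T_f)\le C_k2^k\theta$. As $f(x)=T_f(x,\dots,x)/k!$, the form $f$ is then a sum of at most $C_k2^k\theta$ reducible forms. Thus any $C\ge\max(1,\max_{2\le k\le d}2^kC_k)$ works in both settings.
\end{proof}

\subsection{The main lemma and some consequences}

\begin{definition}
A \emph{model} for a polynomial $P$ of degree $d$, or for an order $d$ tensor $T$, consists of forms $h_1,\dots,h_M$ and a polynomial $\Gamma\in\F[z_1,\dots,z_M]$ such that $\Gamma(h_1,\dots,h_M)$ equals $P$, or $T$. We give $z_i$ the type of $h_i$, and we require the following of every monomial of $\Gamma$.
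\begin{itemize}
\item In the polynomial setting, its \emph{weight} is at most $d$. The weight is the sum of the types of its variables, counted with multiplicity.
\item In the tensor setting, the types of its variables, counted with multiplicity, partition $[d]$.
\end{itemize}
We write $\bias(\Gamma)=\E_{z\in\F^M}\chi(\Gamma(z))$.
\end{definition}

The main lemma provides a small model whose forms may be treated as independent uniform variables when we compute the bias.

\begin{lemma}\label{mainlemma}
For every integer $t\ge1$, every polynomial of degree $d$ and every order $d$ tensor has a model $(h_1,\dots,h_M,\Gamma)$ such that
$$M+1\le(9Cdt)^{2^d}$$
and such that its bias differs from $\bias(\Gamma)$ by at most $q^{-t}$.
\end{lemma}

We prove this in Subsection \ref{finish}. Each monomial of $\Gamma$ has at most $d$ variables, so the number of monomials is at most
\begin{equation}\label{count}
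(M+1)^d\le(9Cdt)^{d2^d}.
\end{equation}

The advantage of a model is that its quadratic part can be used without any loss. The next two lemmas show this.

\begin{lemma}\label{tensorsum}
Let $\Gamma$ be the polynomial of a model in the tensor setting, and suppose that $\bias(\Gamma)\ne0$. Then $\Gamma$ has no linear terms. Write its quadratic part as $\sum_SB_S(z^S,z^{[d]\setminus S})$. Here $S$ runs over the proper subsets of $[d]$ containing $1$, $z^S$ is the vector of variables of type $S$, and $B_S$ is bilinear. Then
$$0<\bias(\Gamma)\le q^{-\sum_S\rank(B_S)}.$$
\end{lemma}

\begin{proof}
Every monomial contains exactly one variable whose type contains $1$. So $\Gamma=\sum_iz_iG_i$, where the sum is over these variables and the $G_i$ are polynomials in the other variables. Averaging over these $z_i$ gives
\begin{equation}\label{prob}
\bias(\Gamma)=\P[G_i=0\text{ for all }i].
\end{equation}
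A linear term of $\Gamma$ involves a variable of type $[d]$, and the corresponding $G_i$ is a nonzero constant. So there is no such term.

Fix $S$ and consider the vector of those $G_i$ for which $z_i$ has type $S$. It equals a linear map of rank $\rank(B_S)$ applied to $z^{[d]\setminus S}$, plus a function of variables whose types are proper subsets of $[d]\setminus S$. Reveal the vectors $z^{[d]\setminus S}$ one at a time, in order of nondecreasing size. When $z^{[d]\setminus S}$ is revealed, the equations belonging to $S$ are decided. Whatever was revealed earlier, they hold with probability $0$ or $q^{-\rank(B_S)}$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{polysum}
Let $\Gamma$ be the polynomial of a model in the polynomial setting, and suppose that $\bias(\Gamma)\ne0$. Then no variable of weight $d$ occurs in $\Gamma$. Let $Q$ be the sum of the quadratic terms of $\Gamma$ of weight exactly $d$. Then $|\bias(\Gamma)|\le q^{-\rank(Q)/2}$.
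\end{lemma}

\begin{proof}
Write $z^k$ for the vector of variables of weight $k$. Then
\begin{equation}\label{quad}
Q=\sum_{d/2<k<d}B_k(z^k,z^{d-k})+Q_0(z^{d/2}),
\end{equation}
where each $B_k$ is bilinear and $Q_0$ is a quadratic form, with $Q_0=0$ if $d$ is odd. The summands involve disjoint sets of variables, so $\rank(Q)=2\sum_k\rank(B_k)+\rank(Q_0)$.

A monomial contains at most one variable of weight more than $d/2$. Hence $\Gamma=\sum_iz_iG_i+\Gamma'$, where the sum is over these variables, the $G_i$ involve only variables of weight less than $d/2$, and $\Gamma'$ involves only variables of weight at most $d/2$. Averaging over the $z_i$ in the sum gives
$$\bias(\Gamma)=\E\big[1_{\{G_i=0\text{ for all }i\}}\,\chi(\Gamma')\big].$$
If a variable $z_i$ of weight $d$ occurred, then $G_i$ would be a nonzero constant and the bias would vanish.

Fix the variables of weight less than $d/2$. Then $\Gamma'$ is a polynomial of degree at most $2$ in $z^{d/2}$, with quadratic part $Q_0$. By the Gauss sum estimate, the average of $\chi(\Gamma')$ over $z^{d/2}$ has modulus at most $q^{-\rank(Q_0)/2}$.

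Finally, consider the vector of those $G_i$ for which $z_i$ has weight $k$. It equals a linear map of rank $\rank(B_k)$ applied to $z^{d-k}$, plus a function of variables of weight less than $d-k$. Revealing the variables in order of increasing weight shows that all the $G_i$ vanish with probability at most $q^{-\sum_k\rank(B_k)}$. The lemma follows.
\end{proof}

We now deduce the three theorems from Lemma \ref{mainlemma}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{mainlemma} with $t=\lceil r+\log_2(2/\e)\rceil$. Then $q^{-t}\le q^{-r}\e/2$. Since $1-\e/2\ge2^{-\e}$ for $0<\e\le1$, we get
$$|\bias(\Gamma)|\ge q^{-r}(1-\e/2)\ge q^{-r-\e}.$$
By Lemma \ref{tensorsum}, $\Gamma$ has no linear terms and $\sum_S\rank(B_S)\le r+\e$.

Let $T_2$ be the quadratic part of $\Gamma$ evaluated at $h_1,\dots,h_M$. The summand belonging to $S$ is a sum of $\rank(B_S)$ $2$-fold products, so $\prank(T_2)\le r+\e$. Every other monomial of $\Gamma$ has at least three variables, and so gives a triple product. The number of these is bounded by \eqref{count}, and $t\le2(r+\log_2(2/\e))$.
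\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Take $t=\lceil b+\log_2(2/\e)\rceil$. As above, $|\bias(\Gamma)|\ge q^{-b-\e}$, so Lemma \ref{polysum} gives $\rank(Q)\le2(b+\e)$.

The degree $d$ part of $P$ is obtained by substituting $h_1,\dots,h_M$ into the terms of $\Gamma$ of weight exactly $d$. None of these terms is linear, the quadratic ones make up $Q$, and each of the others gives a product of three forms. Their number is bounded by \eqref{count}.

For the last assertion we use \eqref{quad}. The term $B_k$ is a sum of $\rank(B_k)$ products. Over a finite field of odd characteristic, a nondegenerate quadratic form is a sum of hyperbolic planes and an anisotropic form in at most two variables. So $Q_0$ is a sum of at most $\rank(Q_0)/2+1$ products of two linear forms. If $d$ is odd, then $Q_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take $t=\lceil\log_2(2/\e)\rceil$. By \eqref{prob}, $\bias(\Gamma)$ is a nonnegative real number, so
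$$\bias(\Gamma)>1-(1-1/q)^{m-1}.$$

Setting a variable $z_i$ equal to zero cannot decrease $\bias(\Gamma)$. Indeed, choose an index in the type of $z_i$ and use it in place of $1$ in \eqref{prob}. Setting $z_i=0$ then simply deletes the equation $G_i=0$.

Suppose that $\Gamma$ has a monomial with $j\le m$ variables, and set all other variables equal to zero. Only that monomial survives, because the types of its variables partition $[d]$. Its bias is $1-(1-1/q)^{j-1}\le1-(1-1/q)^{m-1}$, which is a contradiction. Hence every monomial of $\Gamma$ gives an $(m+1)$-fold product, and \eqref{count} bounds their number.
\end{proof}

\subsection{Finishing the proof of Lemma \ref{mainlemma}}\label{finish}

As in the regularity lemma of Green and Tao \cite{GT}, we replace biased combinations of forms by products of smaller forms. We treat each size only once, from the largest down. This is the idea behind the polynomial bounds in the relative regularization of Lampert and Ziegler \cite{LZ} and in the weak regularity lemma of Moshkovitz and Woodruff \cite{MW}.

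In the usual argument one has to revisit the larger forms, since they need not be independent of the many new smaller ones. We avoid this by replacing the larger forms with independent random variables \emph{before} the new forms are introduced.

\begin{proof}[Proof of Lemma \ref{mainlemma}]
For $k=d,d-1,\dots,0$ we construct a model $(h,y,\Gamma_k)$ with $M_k$ forms in total. Here $h$ lists the forms of size more than $k$, and $y$ lists the forms of size at most $k$. We keep track of
$$\beta_k=\E_z\E_x\,\chi\big(\Gamma_k(z,y(x))\big),$$
where $z$ is a uniformly random vector that takes the place of $h(x)$.

For $k=d$ the list $h$ is empty. In the tensor setting, $y$ consists of $T$ alone. In the polynomial setting, $y$ consists of the homogeneous parts of $P$ of positive degree, and $\Gamma_d$ is their sum plus $P(0)$. Thus $M_d\le d$, and $\beta_d$ is the bias of $T$ or $P$. For $k=0$ the list $y$ will be empty, so $\beta_0=\bias(\Gamma_0)$.

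Suppose that the model has been constructed for some $k\ge1$, and put $\theta=M_k+t+d$. For each type $\tau$ of size $k$, let $E_\tau$ be the span of the forms of type $\tau$ in $y$. Let $E_\tau^0$ be the span of those elements of $E_\tau$ that are sums of at most $C\theta$ reducible forms. Choose a basis of $E_\tau^0$ consisting of such elements, and extend it to a basis of $E_\tau$.

Let $u$ list the basis elements of all the spaces $E_\tau^0$, and let $v$ list the remaining basis elements. Let $y'$ list the forms in $y$ of size less than $k$. Each form of size $k$ in $y$ is a linear combination of members of $u$ and $v$ of the same type. Substituting these combinations into $\Gamma_k$ gives a model $(h,v,u,y',\Gamma')$ with at most $M_k$ forms, and
$$\beta_k=\E_x\Phi\big(v(x),u(x),y'(x)\big),\qquad\text{where}\quad\Phi(a,a',a'')=\E_z\chi\big(\Gamma'(z,a,a',a'')\big).$$

\smallskip
\noindent\emph{Claim.} If $a$ is uniformly random, then $\big|\beta_k-\E_a\E_x\Phi(a,u(x),y'(x))\big|\le q^{-t-d}$.

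\smallskip
\noindent\emph{Proof of Claim.} Expand $\Phi$ as
$$\Phi(a,a',a'')=\sum_{\xi,\xi',\xi''}\widehat\Phi(\xi,\xi',\xi'')\,\chi(\xi\cdot a+\xi'\cdot a'+\xi''\cdot a'').$$
There are at most $q^{M_k}$ terms, and $|\widehat\Phi|\le1$. The terms with $\xi=0$ contribute exactly $\E_a\E_x\Phi(a,u(x),y'(x))$ to $\beta_k$.

Now let $\xi\ne0$, and choose a type $\tau$ on which $\xi$ is nonzero. The type $\tau$ part $f$ of $\xi\cdot v+\xi'\cdot u$ lies in $E_\tau\setminus E_\tau^0$. So $f$ is not a sum of at most $C\theta$ reducible forms. All the other forms in $\xi\cdot v+\xi'\cdot u+\xi''\cdot y'$ have size less than $k$, or have size $k$ and a support different from $\tau$. By Lemma \ref{unbiased}, this function has bias of modulus at most $q^{-\theta}$. Hence the terms with $\xi\ne0$ contribute at most $q^{M_k-\theta}=q^{-t-d}$, which proves the claim.

\smallskip
Next, write each member of $u$ as a sum of at most $C\theta$ reducible forms. Add the two factors of each reducible form to the list $y'$, and substitute the resulting expressions for $u$ in $\Gamma'$. This preserves the condition on monomials in the definition of a model. If $k=1$, then $u$ is empty and there is nothing to substitute.

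We obtain the model for $k-1$, in which the forms of size more than $k-1$ are those in $h$ and $v$. By construction $\beta_{k-1}=\E_a\E_x\Phi(a,u(x),y'(x))$, so the claim gives $|\beta_k-\beta_{k-1}|\le q^{-t-d}$. Summing over $k$,
$$|\beta_d-\beta_0|\le dq^{-t-d}\le q^{-t}.$$

It remains to count the forms. Put $m_k=M_k+t+d$. We have $M_{k-1}\le M_k+2Cm_kM_k$, and so $m_{k-1}\le3Cm_k^2$. That is, $3Cm_{k-1}\le(3Cm_k)^2$. Since $m_d\le t+2d\le3dt$, it follows that $M_0+1\le3Cm_0\le(9Cdt)^{2^d}$.
\end{proof}

\subsection{Sharpness}\label{sharp}

We shall use the following observation. Let $Y$ be the common zero set of some forms in the tensor setting. Imposing one more such equation lowers the density of $Y$ by a factor of at most $q$. To see this, fix all variables except one in the support of the new form. The corresponding fibre of $Y$ is empty or a linear subspace, and the new equation is linear on it.

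We also need forms with a given support and arbitrarily small bias. Diagonal tensors $\sum_i\prod_{j\in S}x_{j,i}$ with many terms have this property.

\begin{proposition}
Fix $d\ge2$, $q$ and $N$.
\begin{enumerate}
\item[(a)] For every $s\ge1$ there is an order $d$ tensor of analytic rank at most $s$ that is not a sum of $s-1$ $2$-fold products and $N$ triple products.
\item[(b)] For every $1\le m\le d$ there are order $d$ tensors, with bias arbitrarily close to $1-(1-1/q)^{m-1}$, that are not sums of $N$ $(m+1)$-fold products.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $g_1,\dots,g_s$ be forms with support $\{2,\dots,d\}$ such that every nontrivial linear combination of them has bias at most $\eta$. Diagonal tensors on disjoint sets of coordinates will do. Let $V_1=\F^s$ and $T=\sum_ix_{1,i}g_i$. Then $\arank(T)\le\prank(T)\le s$.

Suppose that $T$ has a decomposition of the stated kind. From each triple product choose a factor whose support does not contain $1$. That support is a proper subset of $\{2,\dots,d\}$. Let $Y\subset V_2\times\dots\times V_d$ be the common zero set of the chosen factors, so that $\P[Y]\ge q^{-N}$.

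If we also require the vanishing of the $s-1$ factors of the $2$-fold products that do not involve $x_1$, then $T(\cdot,x_2,\dots,x_d)=0$, so all the $g_i$ vanish. Hence $\P[Y\cap\{g=0\}]\ge q^{1-s}\P[Y]$. On the other hand, expanding both indicator functions in characters and using Lemma \ref{lovett} gives $\P[Y\cap\{g=0\}]\le q^{-s}\P[Y]+\eta$. These bounds are incompatible when $\eta$ is small.

(b) Partition $[d]$ into nonempty sets $S_1,\dots,S_m$. Let $T=f_1\cdots f_m$, where $f_i$ has support $S_i$ and bias at most $\eta$. As $\eta\to0$, the values of the $f_i$ become uniform and independent, so $\bias(T)\to1-(1-1/q)^{m-1}$.

Every $(m+1)$-fold product has a factor whose support contains none of the $S_i$. So if $T$ is a sum of $N$ such products, then it vanishes on the common zero set $Y$ of $N$ such factors. As before, a character expansion and Lemma \ref{lovett} give
$$\P\big[Y\cap\{f_1=\dots=f_m=1\}\big]\ge q^{-m}\P[Y]-\eta\ge q^{-m-N}-\eta.$$
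This is positive for small $\eta$, which is a contradiction.
\end{proof}

Part (a) shows that the coefficient of $r$ in Theorem \ref{main} is optimal. Part (b) shows that the thresholds in Theorem \ref{gap} are optimal. For $m=3$ it gives tensors whose analytic rank stays below a constant less than $1$, and which are not sums of boundedly many $4$-fold products. So triple products cannot be replaced by $4$-fold products in Theorem \ref{main}.

\section{The proof of Theorem \ref{geometric}}

Let $\K$ be the ground field and let $V=V_1\times\dots\times V_d$. We may assume that $T\ne0$.

Following Cohen and Moshkovitz \cite{CM} and Kazhdan, Lampert and Polishchuk \cite{KLP}, we expand $T$ at a general point of a variety on which it is singular. This gives about $2^dr$ products, spread over all the partitions of $[d]$. We then show that, modulo triple products, all the partitions together contribute at most $r$. The counting step is in the spirit of the linear algebra proofs of Bollob\'as's two families theorem.

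\subsection{A general point of the singular locus}

Let $\Sigma\subset V$ be the set of points at which the differential of $T$ vanishes. It is cut out by multilinear forms, and $T$ vanishes on it.

\begin{lemma}
The variety $\Sigma$ has an irreducible component $Z$ of codimension $\rho\le2r$.
\end{lemma}

\begin{proof}
Let $Z'$ be a component of codimension $r$ of $\{x'\in V_2\times\dots\times V_d:T(\cdot,x')=0\}$, and let $x'$ be a smooth point of $Z'$. For every $x_1$, the polynomial $T(x_1,\cdot)$ vanishes on $Z'$. So its differential at $x'$ lies in the conormal space of $Z'$, which has dimension $r$. This differential is linear in $x_1$, so it vanishes for all $x_1$ in a subspace of codimension at most $r$. For these $x_1$ we have $(x_1,x')\in\Sigma$. Hence $\dim\Sigma\ge\dim V-2r$.
\end{proof}

Let $\pi_j$ be the projection that forgets $x_j$, and let $Z_j$ be the closure of $\pi_j(Z)$. Fix a general point $a\in Z$. We require that $a$ is a smooth point of $Z$ lying on no other component of $\Sigma$. We also require, for each $j$, that $\pi_j(a)$ is a smooth point of $Z_j$ and that the fibre of $\pi_j|_Z$ through $a$ has dimension $\dim Z-\dim Z_j$. Write $W$ for the tangent space of $Z$ at $a$.

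\begin{lemma}\label{independent}
Every linear functional on $V$ that vanishes on $W+V_j$ is the differential at $a$ of a polynomial that vanishes on $Z$ and does not involve $x_j$.
\end{lemma}

\begin{proof}
The equations of $\Sigma$ that involve $x_j$ are linear in $x_j$. So the fibre of $\pi_j|_\Sigma$ through $a$ is a linear subspace $L\subset V_j$. It is irreducible and passes through $a$, so it lies in $Z$. Therefore $\dim L=\dim Z-\dim Z_j$.

A vector in $W\cap V_j$ is killed by the differentials of the equations of $\Sigma$, so it lies in $L$. Thus $W\cap V_j=L$, and $\dim\pi_j(W)=\dim Z_j$. It follows that $\pi_j(W)$ is the whole tangent space of $Z_j$ at the smooth point $\pi_j(a)$. A functional vanishing on this space is the differential of a polynomial vanishing on $Z_j$.
\end{proof}

\subsection{Counting the products}

We work with formal power series in $x$, expanding functions at the point $a+x$. For a power series $\phi$ and $S\subset[d]$, let $\phi_S$ be the part of $\phi$ that has degree one in $x_j$ for $j\in S$ and degree zero in $x_j$ for $j\notin S$. Then $(\phi\psi)_S=\sum_{R\subset S}\phi_R\psi_{S\setminus R}$. We use the same notation for vectors and matrices of power series.

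Let $F$ be a column vector of $\rho$ local generators of the ideal of $Z$ at $a$. Then $F_\emptyset=0$, and the differential $dF:V\to\K^\rho$ at $a$ is surjective with kernel $W$. Both $T$ and its differential vanish on the smooth germ $Z$. Hence $T(a+x)=F^{\top}QF$ for some matrix $Q$ of power series. The $[d]$ part of $T(a+x)$ is $T(x)$, so
\begin{equation}\label{taylor}
T=\sum F_S^{\top}Q_RF_{S'}.
\end{equation}
The sum is over all ways of writing $[d]$ as a disjoint union of $S$, $R$ and $S'$ with $S,S'\ne\emptyset$.

Let $H$ be the set of coordinates of the vectors $F_S$ with $\emptyset\ne S\subsetneq[d]$. Then $|H|\le2^d\rho\le2^{d+1}r$. Call a tensor \emph{negligible} if it is a sum of triple products $hh'u$ with $h,h'\in H$. The terms of \eqref{taylor} with $R\ne\emptyset$ are negligible.

Let $B$ be the symmetric bilinear form on $\K^\rho$ with matrix $Q_\emptyset+Q_\emptyset^{\top}$, and write $S^c=[d]\setminus S$. Up to a negligible tensor, we have
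\begin{equation}\label{pairs}
T=\sum_{1\in S\subsetneq[d]}B(F_S,F_{S^c}).
\end{equation}
Put $\nu_j=dF(V_j)$ and $\nu_S=\bigcap_{j\in S}\nu_j$.

\begin{lemma}\label{support}
Let $\emptyset\ne S\subsetneq[d]$, and let $\lambda$ be a linear functional on $\K^\rho$ that vanishes on $\nu_S$. Then $\lambda(F_S)$ is a sum of products $hu$, where $h\in H$, $u$ is a form, and the supports of $h$ and $u$ partition $S$.
\end{lemma}

\begin{proof}
The annihilator of $\nu_S$ is the sum of the annihilators of the $\nu_j$ with $j\in S$. So we may assume that $\lambda$ vanishes on $\nu_j$ for some $j\in S$.

By Lemma \ref{independent}, $\lambda\circ dF$ is the differential of a polynomial $\phi$ that vanishes on $Z$ and does not involve $x_j$. Write $\phi=\Lambda F$, where $\Lambda$ is a row vector of power series. Comparing differentials gives $\Lambda_\emptyset=\lambda$. Since $j\in S$, we have $\phi_S=0$, and therefore
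$$\lambda(F_S)=-\sum_{\emptyset\ne R\subsetneq S}\Lambda_RF_{S\setminus R}.\qedhere$$
\end{proof}

\begin{lemma}\label{bollobas}
For $\emptyset\ne S\subsetneq[d]$, let $b_S$ be the rank of the restriction of $B$ to $\nu_S\times\nu_{S^c}$. Then $\sum_Sb_S\le\rho$.
\end{lemma}

\begin{proof}
For $v\in V_j$ we have $T(a+v)=0$, because $T$ is linear in $x_j$ and $a\in\Sigma$. The quadratic part of $T(a+x)$ is $dF(x)^{\top}Q_\emptyset\,dF(x)$. So this quadratic form vanishes on $V_j$, and $B$ vanishes on $\nu_j\times\nu_j$.

Choose subspaces $A_S\subset\nu_S$ and $A'_S\subset\nu_{S^c}$ of dimension $b_S$ on which $B$ is a perfect pairing. If $S\not\subset S'$, pick $j\in S\setminus S'$. Then $A_S$ and $A'_{S'}$ both lie in $\nu_j$, so $B(A_S,A'_{S'})=0$.

Order the sets by size, and consider the matrix of $B$ between the external direct sums $\bigoplus_SA_S$ and $\bigoplus_SA'_S$. It is block triangular with invertible diagonal blocks, so its rank is $\sum_Sb_S$. It also factors through $\K^\rho$, so its rank is at most $\rho$.
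\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
For each $S$, choose a linear projection $p_S$ of $\K^\rho$ onto $\nu_S$. Lemma \ref{support} applies to every coordinate of $F_S-p_SF_S$. The coordinates of $p_SF_S$ are linear combinations of members of $H$. So replacing each $F_S$ by $p_SF_S$ changes the sum in \eqref{pairs} by a negligible tensor. Thus $T-T_2$ is negligible, where
$$T_2=\sum_{1\in S\subsetneq[d]}B(p_SF_S,\,p_{S^c}F_{S^c}).$$
The summand belonging to $S$ has partition rank at most $b_S$. Since $b_S=b_{S^c}$, Lemma \ref{bollobas} gives
$$\prank(T_2)\le\tfrac12\sum_{\emptyset\ne S\subsetneq[d]}b_S\le\rho/2\le r.\qedhere$$
\end{proof}

\end{document}
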